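\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bfv}{\mathbf{v}}
\newcommand{\bfn}{\mathbf{n}}
\newcommand{\id}{\mathit{id}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\step}[1]{\medskip\noindent{\bf #1.}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\skw}{skew}

\begin{document}

\title{\bf A Short Proof of Well-Posedness\\ for a Model of Controlled Growth}
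\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bressan and Lewicka on the local existence and uniqueness of classical solutions to their free boundary model of tissue growth. As in the original result, the dimension is arbitrary, the initial domain has $\C^{2,\alpha}$ boundary, and the initial density of signaling cells is $\C^{0,\alpha}$. The flow map is obtained from an ordinary differential equation in a H\"older space. The linear system for the velocity is solved on the initial domain only, using nothing but scalar estimates for the Laplacian and an energy identity.
\end{abstract}

\section{Introduction}

The purpose of this paper is to simplify the proof of well-posedness for the growth model introduced by Bressan and Lewicka in \cite{BL}. In this model, cells carried along by a tissue release a morphogen, whose concentration $u$ solves a Neumann problem on the current domain. The velocity $\bfv$ of the tissue has the least possible strain $\|\sym\nabla\bfv\|_{L^2}$ among all fields with
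$$\dv\bfv=g(u),$$
and the domain moves with this velocity. The main result of \cite{BL} (Theorems 6.1 and 7.1 in the arXiv version) states that a $\C^{2,\alpha}$ domain with a $\C^{0,\alpha}$ density of signaling cells evolves classically for a short time, and that the evolution is unique once rigid motions are factored out. We prove both statements, under the same hypotheses and in the same class of solutions.

The original proof represents the moving boundary as a graph over an auxiliary smooth surface, discretizes time, and passes to the limit by compactness. It needs Schauder estimates for a Stokes system with traction boundary conditions, uniformly over a family of domains. These are drawn from the theory of Agmon, Douglis and Nirenberg \cite{ADN}, after a long algebraic verification of the complementing condition. All of this can be avoided, for two reasons.

First, the flow map $X$ determines both the domain and the density, so the whole system is a single equation $X'=\cV(X)$ in $\C^{2,\alpha}$. If two linear operators on the initial domain are invertible, then $\cV$ is Lipschitz near the identity by a Neumann series, and Picard's theorem applies.

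Second, the traction problem reduces to scalar problems. Let $\sigma$ be the stress, $p$ the pressure, and let $\Delta\rho=1$ with $\rho=0$ on the boundary. Then the vector field
$$Z=\sigma\nabla\rho-\rho\nabla p$$
solves a Dirichlet problem whose right hand side is of lower order. Its divergence and its curl give the normal derivatives of the pressure and of the vorticity, which are both harmonic. This yields the Schauder estimate in about one page, with no localization and no theory of elliptic systems.

Several of the ingredients have a history. Treating a flow as an ODE on a space of diffeomorphisms is the method of Ebin and Marsden \cite{EM}. For a viscous drop, expansions of the Stokes problem with respect to the domain were used by G\"unther and Prokert \cite{GP}. In growth problems, fixed point arguments on a reference domain appear in \cite{HACY}, for a regularized relative of the present model, and in \cite{ABD}, for a morphoelastic model whose linear theory is again taken from \cite{ADN}. The pull-back of the two elliptic problems, and the comparison of flow maps to prove uniqueness, are already in \cite{BL}. The solvability of the traction problem in H\"older spaces is classical, and only its derivation is offered as a contribution here. The device of multiplying a harmonic pressure by a defining function, so that the leading terms of a Laplacian cancel, occurs in Crouzeix's $L^2$ analysis of the Stokes system with Dirichlet conditions \cite{Cr}. The field $Z$ is a counterpart for traction conditions.

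Section~\ref{s:model} describes the model and lists the textbook facts on which we rely. Section~\ref{s:geom} contains two elementary lemmas about flows. The traction problem is solved in Section~\ref{s:reg}, and Section~\ref{s:dep} shows how the velocity depends on the flow map. Existence is proved in Section~\ref{s:ex} and uniqueness in Section~\ref{s:un}. No result of \cite{BL} is used.

\section{The basic model}\label{s:model}

Fix $0<\alpha<1$. By a \emph{$\C^{2,\alpha}$ domain} we mean a bounded, connected, open subset of $\R^d$ with $\C^{2,\alpha}$ boundary. Simple connectedness, assumed in \cite{BL}, will not be needed. The response function $g:\R\to[0,\infty)$ satisfies
\begin{equation}\label{g}
g\in\C^3(\R),\qquad g(0)=0,\qquad g',\,g'',\,g'''\ \text{ bounded}.
\end{equation}
The unknowns are the region $\Omega(t)$ filled by the tissue, the density $w$ of signaling cells, and the velocity $\bfv$. At each time, the morphogen concentration $u\in W^{1,2}(\Omega(t))$ and the velocity $\bfv\in W^{1,2}(\Omega(t),\R^d)$ solve
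\begin{align}
&\text{minimize:}\quad \int_{\Omega(t)}\Big(\frac{|\nabla u|^2}{2}+\frac{u^2}{2}-wu\Big)\dd x,\tag{M}\label{M}\\
&\text{minimize:}\quad E(\bfv)\doteq\frac12\int_{\Omega(t)}|\sym\nabla\bfv|^2\dd x\qquad\text{subject to:}\quad\dv\bfv=g(u).\tag{E}\label{E}
\end{align}
The cells and the domain are carried by $\bfv$:
\begin{align}
&w_t+\dv(w\bfv)=0,\qquad w(0,\cdot)=w_0,\tag{H}\label{H}\\
&\Omega(t)=X^t(\Omega_0),\qquad\text{where}\quad \tfrac{\mathrm d}{\mathrm dt}X^t(\xi)=\bfv(t,X^t(\xi)),\quad X^0(\xi)=\xi\in\Omega_0.\tag{G}\label{G}
\end{align}

Set $\D\doteq\{(t,x);~t\in[0,T],~x\in\Omega(t)\}$. Following \cite{BL}, a \emph{solution} on $[0,T]$ consists of
\begin{itemize}
\item a family of sets $\Omega(t)$ with $\C^{2,\alpha}$ boundaries, Lipschitz in $t$ for the Hausdorff distance,
\item a Lipschitz field $\bfv$ on $\D$, with $\bfv(t,\cdot)\in\C^{2,\alpha}(\Omega(t),\R^d)$ for each $t$,
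\item a nonnegative function $w\in\C^{0,\alpha}(\D)$,
\end{itemize}
such that \eqref{M}, \eqref{E} and \eqref{G} hold for every $t\in[0,T]$, and \eqref{H} holds in the weak sense:
\begin{equation}\label{weak}
\int_\D w\big(\eta_t+\langle\bfv,\nabla\eta\rangle\big)\dd x\dd t+\int_{\Omega_0}w_0\,\eta(0,\cdot)\dd x=0
\qquad\text{for all }\eta\in\C_c^\infty(\D\cap\{t<T\}).
\end{equation}
Adding an infinitesimal rigid motion to $\bfv$ does not affect \eqref{E}. A field $\bfv$ on a set $\Omega$ is called \emph{normalized} if both quantities
\begin{equation}\label{aK}
a(\bfv)\doteq\int_\Omega\bfv\dd x,\qquad K(\bfv)\doteq\skw\int_\Omega\nabla\bfv\dd x
\end{equation}
vanish. A solution is normalized if $\bfv(t,\cdot)$ is normalized on $\Omega(t)$ for every $t$.

\subsection{Notation and standard facts}

We write $(\nabla\bfv)_{ij}=\partial_jv_i$ and $\langle A:B\rangle=\operatorname{trace}(A^TB)$, and we take the divergence of a matrix row by row. The symmetric and skew-symmetric parts of $A$ are $\sym A$ and $\skw A$. H\"older spaces are always meant up to the boundary, and $\|\cdot\|_{k,\alpha}$ is the $\C^{k,\alpha}$ norm on a domain or on its boundary.

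Let $\Omega$ be a $\C^{2,\alpha}$ domain, with boundary $\Sigma$ and outer unit normal $\bfn\in\C^{1,\alpha}(\Sigma)$. For $k\le2$, functions in $\C^{k,\alpha}(\Omega)$ extend to $\R^d$ with compact support and comparable norm. Products are continuous in $\C^{k,\alpha}$, the embedding $\C^{k,\alpha}\subset\C^k$ is compact, and $\C^{k+1}\subset\C^{k,\alpha}$ for $k\le1$; see \cite[Sections 6.8, 6.9]{GT}. Besides the maximum principle and Hopf's lemma, we use four facts, all elementary when $d=1$.

\begin{itemize}
\item[(F1)] For $f\in\C^{0,\alpha}(\Omega)$, the problem $\Delta z=f$, $z|_\Sigma=0$ has a solution with $\|z\|_{2,\alpha}\le C\|f\|_{0,\alpha}$. If $\Omega$ is a ball, the solution operator is also bounded from $\C^{1,\alpha}$ to $\C^{3,\alpha}$ and from $L^2$ to $W^{2,2}$. See \cite[Theorems 6.6, 6.14, 6.19, 8.12]{GT}.

\item[(F2)] For $F\in\C^{0,\alpha}(\Omega,\R^d)$ and $\varphi\in\C^{1,\alpha}(\Sigma)$, the problem $\Delta z=\dv F$, $z|_\Sigma=\varphi$ has a weak solution with $\|z\|_{1,\alpha}\le C(\|F\|_{0,\alpha}+\|\varphi\|_{1,\alpha})$. See \cite[Theorems 8.33, 8.34]{GT}.

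\item[(F3)] The operator $\cN z\doteq(\Delta z-z,\langle\nabla z,\bfn\rangle)$ is an isomorphism from $\C^{2,\alpha}(\Omega)$ onto $\C^{0,\alpha}(\Omega)\times\C^{1,\alpha}(\Sigma)$. See \cite[Theorems 6.30, 6.31 and the end of Section 6.7]{GT}.

\item[(F4)] (Korn's inequality, \cite[Chapter I, \S2]{OSY}.) Every $\psi\in W^{1,2}(\Omega,\R^d)$ satisfies
$$\|\psi\|_{W^{1,2}}\le C\big(\|\sym\nabla\psi\|_{L^2}+|a(\psi)|+|K(\psi)|\big).$$
\end{itemize}
By the maximum principle, the bounds in (F1) and (F2) apply to any distributional solution that is continuous on $\overline\Omega$.

\section{Two geometric lemmas}\label{s:geom}

From now on, $\Omega_0$ is a $\C^{2,\alpha}$ domain and $w_0\in\C^{0,\alpha}(\Omega_0)$ is nonnegative. For a bi-Lipschitz map $X$ on $\Omega_0$ we set
$$A_X\doteq(\nabla X)^{-1},\qquad J_X\doteq|\det\nabla X|.$$

\begin{lemma}\label{l:diffeo}
There is $r_0>0$ such that every $X\in\C^{2,\alpha}(\Omega_0,\R^d)$ with $\|X-\id\|_{2,\alpha}\le r_0$ extends to a $\C^{2,\alpha}$ diffeomorphism of $\R^d$, whose difference from the identity has Lipschitz constant at most $1/2$. In particular $X(\Omega_0)$ is a $\C^{2,\alpha}$ domain, and its outer normal at $X(\xi)$ is a positive multiple of $\bfn_X(\xi)\doteq A_X(\xi)^T\bfn(\xi)$.
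\end{lemma}

\noindent{\bf Proof.} Extend $X-\id$ to a map $\psi$ on $\R^d$ with $\|\psi\|_{2,\alpha}\le Cr_0$. For small $r_0$, its Lipschitz constant is at most $1/2$. Then $\id+\psi$ is bijective by the contraction principle, and its inverse is $\C^{2,\alpha}$ by the inverse function theorem. \qed

\begin{lemma}\label{l:transport}
Assume that \eqref{G} holds on $[0,T]$, for a bounded continuous field $\bfv$ on $\D$ which is Lipschitz in $x$, uniformly in $t$. Then:
\begin{itemize}
\item[(i)] The maps $X^t$ are bi-Lipschitz, and $\|X^t-X^s\|_{W^{1,\infty}(\Omega_0)}\le C|t-s|$.
\item[(ii)] A bounded continuous function $w$ on $\D$ satisfies \eqref{weak} if and only if, for every $t\in[0,T]$,
\begin{equation}\label{mass}
w(t,X^t(\xi))\,J_{X^t}(\xi)=w_0(\xi)\qquad\text{for a.e. }\xi\in\Omega_0.
\end{equation}
\end{itemize}
\end{lemma}

\noindent{\bf Proof.} {\bf 1.} Let $L$ be the Lipschitz constant of $\bfv$ in $x$. Gronwall's lemma gives
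$$e^{-Lt}|\xi-\xi'|\le|X^t(\xi)-X^t(\xi')|\le e^{Lt}|\xi-\xi'|,$$
and (i) follows by integrating the ODE. Hence $\Phi(t,\xi)\doteq(t,X^t(\xi))$ is a bi-Lipschitz map of $[0,T]\times\Omega_0$ onto $\D$, with Jacobian $J(t,\xi)=J_{X^t}(\xi)$. By invariance of domain, $\D$ is relatively open in $[0,T]\times\R^d$.

\step{2} By mollification, \eqref{weak} is unchanged if we admit Lipschitz test functions $\eta$. The compositions $\zeta=\eta\circ\Phi$ then range over all Lipschitz functions with compact support in $[0,T)\times\Omega_0$, and $\zeta_t=(\eta_t+\langle\bfv,\nabla\eta\rangle)\circ\Phi$ almost everywhere. After a change of variables, \eqref{weak} reads
$$\int_0^T\!\!\int_{\Omega_0}\big((w\circ\Phi)J-w_0\big)\,\zeta_t\dd\xi\dd t=0.$$
Every function in $\C_c^\infty((0,T)\times\Omega_0)$ is of the form $\zeta_t$. So \eqref{weak} holds exactly when \eqref{mass} holds for a.e.\ $t$. Finally, \eqref{mass} says that
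$$\int_{\Omega(t)}w(t,x)\phi(x)\dd x=\int_{\Omega_0}w_0(\xi)\,\phi(X^t(\xi))\dd\xi\qquad\text{for all }\phi\in\C_c(\Omega(t)).$$
A given $\phi$ remains admissible at nearby times, and both sides are continuous in $t$. The identity therefore extends from almost every $t$ to every $t$. \qed

\section{Regularity estimates}\label{s:reg}

In this section $\Omega$ is a fixed $\C^{2,\alpha}$ domain, and constants depend only on $\Omega$ and $\alpha$. Let $\rho\in\C^{2,\alpha}(\Omega)$ be given by (F1) as the solution of
$$\Delta\rho=1\ \text{ in }\Omega,\qquad\rho=0\ \text{ on }\Sigma.$$
The components of $\nabla\rho$ are harmonic. By Hopf's lemma, on $\Sigma$ we have $\nabla\rho=|\nabla\rho|\,\bfn$ with $|\nabla\rho|>0$. We write
$$Dq\doteq\langle\nabla\rho,\nabla q\rangle.$$

\subsection{Harmonic functions}

\begin{lemma}\label{l:harm}
Every harmonic function $q\in\C^{1,\alpha}(\Omega)$ satisfies $\|q\|_{1,\alpha}\le C\big(\|Dq\|_{0,\alpha}+\|q\|_{0,\alpha}\big)$.
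\end{lemma}

\noindent{\bf Proof.} The product $\rho q$ vanishes on $\Sigma$, and $\Delta(\rho q)=2Dq+q$. By (F1), $\|\rho q\|_{2,\alpha}$ obeys the stated bound. On $\Sigma$ we have $q=\langle\nabla(\rho q),\bfn\rangle/|\nabla\rho|$, so the same bound holds for $\|q\|_{\C^{1,\alpha}(\Sigma)}$. Now apply (F2) with $F=0$. \qed

\subsection{The Schauder estimate for the traction problem}

The Euler--Lagrange system of \eqref{E} is the case $\theta=1$ of the following family, which for $\theta=0$ decouples into scalar Neumann problems:
\begin{equation}\label{sys}
\left\{\begin{array}{rll}
\dv\sigma&=f&\text{in }\Omega,\\
\theta\dv\bfv+(1-\theta)p&=h&\text{in }\Omega,\\
\sigma\bfn&=b&\text{on }\Sigma,
\end{array}\right.
\qquad\quad
\sigma=\sigma^\theta(\bfv,p)\doteq\nabla\bfv+\theta\big((\nabla\bfv)^T-pI\big).
\end{equation}
The unknowns $(\bfv,p)$ and the data $(f,h,b)$ lie, respectively, in
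$$\cE\doteq\C^{2,\alpha}(\Omega,\R^d)\times\C^{1,\alpha}(\Omega),\qquad
\cF\doteq\C^{0,\alpha}(\Omega,\R^d)\times\C^{1,\alpha}(\Omega)\times\C^{1,\alpha}(\Sigma,\R^d).$$
Given the second equation in \eqref{sys}, the first one is equivalent to
\begin{equation}\label{lap}
\Delta\bfv-\nabla p=f-\nabla h.
\end{equation}

\begin{lemma}\label{l:schauder}
There is a constant $C$ such that, for all $\theta\in[0,1]$, every solution $(\bfv,p)\in\cE$ of \eqref{sys} satisfies
$$\|(\bfv,p)\|_\cE\le CM,\qquad\text{where}\quad M\doteq\|(f,h,b)\|_\cF+\|\bfv\|_{1,\alpha}+\|p\|_{0,\alpha}.$$
\end{lemma}

\noindent{\bf Proof.} {\bf 1.} We first remove $f$ and $h$. Extend them to a ball containing $\overline\Omega$, and use (F1) on this ball to solve
$$\Delta\mathbf z=f-\nabla h,\qquad\Delta\phi=h-\theta\dv\mathbf z,$$
with $\|\mathbf z\|_{2,\alpha}+\|\phi\|_{3,\alpha}\le CM$. The pair $(\mathbf z+\nabla\phi,\,\Delta\phi)$ satisfies \eqref{lap} and the second equation in \eqref{sys}, and its norm in $\cE$ is at most $CM$. Subtracting it from $(\bfv,p)$, we may assume that
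\begin{equation}\label{hom}
\Delta\bfv=\nabla p,\qquad\theta\dv\bfv+(1-\theta)p=0.
\end{equation}
In the sense of distributions, the first equation gives $\Delta\dv\bfv=\Delta p$, and then the second gives $\Delta p=0$. Hence $\bfv$ and $p$ are smooth inside $\Omega$. Moreover $p$, $\dv\bfv$ and the vorticity $\omega\doteq\nabla\bfv-(\nabla\bfv)^T$ are harmonic, and
$$\Delta\sigma=2\mu\nabla^2p,\qquad\text{where}\quad\mu\doteq\frac{1+\theta}2\in\Big[\frac12,1\Big].$$

\step{2} Consider the vector field
$$Z\doteq\sigma\nabla\rho-\mu\rho\nabla p.$$
It is continuous on $\overline\Omega$ and equals $|\nabla\rho|\,b$ on $\Sigma$. Let subscripts on $\rho$ and $p$ denote derivatives, and sum over repeated indices. Since $\rho_j$ and $p_i$ are harmonic,
$$\Delta(\sigma_{ij}\rho_j)=2\mu\,p_{ij}\rho_j+\partial_k(2\sigma_{ij}\rho_{jk}),\qquad
\Delta(\rho\,p_i)=2p_{ij}\rho_j+p_i.$$
The second derivatives of $p$ cancel, leaving
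$$\Delta Z=\dv\big(2\sigma\nabla^2\rho-\mu pI\big).$$
The matrix in parentheses has $\C^{0,\alpha}$ norm at most $CM$. By (F2),
\begin{equation}\label{Z}
\|Z\|_{1,\alpha}\le CM.
\end{equation}

\step{3} Differentiating the definition of $Z$, we find
\begin{equation}\label{dZ}
\partial_kZ_i=D(\partial_kv_i)+\theta\rho_j\,\partial_i\partial_kv_j-\theta\rho_ip_k-\mu p_i\rho_k-\mu\rho\,p_{ik}+\sigma_{ij}\rho_{jk}.
\end{equation}
Take the trace and use $\Delta\bfv=\nabla p$ and $\Delta p=0$. For the harmonic function $q\doteq\mu p-\dv\bfv$, this gives
$$Dq=\langle\sigma:\nabla^2\rho\rangle-\dv Z.$$
By \eqref{Z} and Lemma~\ref{l:harm}, $\|q\|_{1,\alpha}\le CM$. The second equation in \eqref{hom} yields $\theta q=(1-\theta+\theta\mu)p$, and $1-\theta+\theta\mu\ge1/2$. Therefore
\begin{equation}\label{p}
\|p\|_{1,\alpha}\le CM.
\end{equation}
Next, antisymmetrize \eqref{dZ} in $i$ and $k$. The second and fifth terms on the right drop out, and
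$$D\omega_{ik}=\partial_kZ_i-\partial_iZ_k-(\mu-\theta)(\rho_ip_k-\rho_kp_i)-\sigma_{ij}\rho_{jk}+\sigma_{kj}\rho_{ji}.$$
By \eqref{Z}, \eqref{p} and Lemma~\ref{l:harm}, $\|\omega\|_{1,\alpha}\le CM$.

\step{4} Since $\sigma=(1+\theta)\nabla\bfv-\theta(\omega+pI)$, the components of $\bfv$ solve the Neumann problems
$$\Delta\bfv-\bfv=\nabla p-\bfv\ \text{ in }\Omega,\qquad(1+\theta)(\nabla\bfv)\bfn=b+\theta(\omega+pI)\bfn\ \text{ on }\Sigma.$$
The right hand sides have just been estimated, and (F3) gives $\|\bfv\|_{2,\alpha}\le CM$. \qed

\subsection{The minimization problem for $\bfv$}

We build the normalization \eqref{aK} into the operator. With $\sigma=\sigma^1(\bfv,p)=2\sym\nabla\bfv-pI$, define
$$\cS(\bfv,p)\doteq\Big(\dv\sigma-a(\bfv),\ \ \dv\bfv,\ \ \big(\sigma+K(\bfv)\big)\bfn\Big).$$

\begin{lemma}\label{l:iso}
The operator $\cS:\cE\to\cF$ is an isomorphism.
\end{lemma}

\noindent{\bf Proof.} {\bf 1.} By (F3), the operator $\cS^0(\bfv,p)\doteq(\Delta\bfv-\bfv,\ p,\ (\nabla\bfv)\bfn)$ is an isomorphism from $\cE$ onto $\cF$. For $\theta\in[0,1]$ let $\cS^\theta\doteq(1-\theta)\cS^0+\theta\cS$, that is,
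$$\cS^\theta(\bfv,p)=\Big(\dv\sigma^\theta-(1-\theta)\bfv-\theta a(\bfv),\ \ \theta\dv\bfv+(1-\theta)p,\ \ \big(\sigma^\theta+\theta K(\bfv)\big)\bfn\Big).$$
By the method of continuity \cite[Theorem 5.2]{GT}, it suffices to prove that
\begin{equation}\label{unif}
\|(\bfv,p)\|_\cE\le C\|\cS^\theta(\bfv,p)\|_\cF\qquad\text{uniformly for }\theta\in[0,1].
\end{equation}

\step{2} Each $\cS^\theta$ is injective. Indeed, let $\cS^\theta(\bfv,p)=0$. Multiply the first equation by $\bfv$, integrate by parts, and use the other two equations. The result is
$$(1-\theta)\int_\Omega\big(|\nabla\bfv|^2+|\bfv|^2+p^2\big)\dd x+\theta\Big(2\int_\Omega|\sym\nabla\bfv|^2\dd x+|a(\bfv)|^2+|K(\bfv)|^2\Big)=0.$$
For $\theta<1$ this gives $(\bfv,p)=0$. For $\theta=1$ it gives $\bfv=0$, by (F4). The equations then reduce to $\nabla p=0$ in $\Omega$ and $p\bfn=0$ on $\Sigma$, so $p=0$.

\step{3} If \eqref{unif} fails, there are $\theta_m\to\theta$ and unit vectors $(\bfv_m,p_m)\in\cE$ with $\cS^{\theta_m}(\bfv_m,p_m)\to0$. A subsequence converges in $\C^2\times\C^1$ to an element of $\cE$ in the kernel of $\cS^\theta$, hence to zero. But Lemma~\ref{l:schauder} gives
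$$1\le C\big(\|\cS^{\theta_m}(\bfv_m,p_m)\|_\cF+\|\bfv_m\|_{1,\alpha}+\|p_m\|_{0,\alpha}\big),$$
and the right hand side tends to zero along this subsequence, a contradiction. \qed

\begin{lemma}\label{l:min}
If $\cS(\bfv,p)=(0,h,0)$, then $\bfv$ is normalized, it minimizes $E$ among all $W^{1,2}$ fields with divergence $h$, and
\begin{equation}\label{var}
\int_\Omega\langle2\sym\nabla\bfv-pI:\nabla\psi\rangle\dd x=0\qquad\text{for all }\psi\in W^{1,2}(\Omega,\R^d).
\end{equation}
\end{lemma}

\noindent{\bf Proof.} Integration by parts gives $\int_\Omega\langle\sigma+K(\bfv):\nabla\psi\rangle\dd x+\langle a(\bfv),a(\psi)\rangle=0$ for every $\psi$. Taking $\psi$ constant, we get $a(\bfv)=0$. Taking $\psi(x)=K(\bfv)x$, we get $K(\bfv)=0$, because $\sigma$ is symmetric. This proves \eqref{var}. If $\dv\psi=0$, then \eqref{var} implies $E(\bfv+\psi)=E(\bfv)+E(\psi)\ge E(\bfv)$. \qed

\section{Continuous dependence on the flow map}\label{s:dep}

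For a bi-Lipschitz map $X$ on $\Omega_0$, let $\nabla_X$ and $\dv_X$ be obtained from $\nabla$ and $\dv$ by replacing each $\partial_j$ with $\sum_k(A_X)_{kj}\partial_k$. Thus $\nabla_X(z\circ X)=(\nabla z)\circ X$. Put
$$a_X(V)\doteq\int_{\Omega_0}VJ_X\dd\xi,\qquad K_X(V)\doteq\skw\int_{\Omega_0}(\nabla_XV)J_X\dd\xi,\qquad\sigma_X(V,P)\doteq2\sym\nabla_XV-PI.$$
For $X$ as in Lemma~\ref{l:diffeo}, define
\begin{align*}
\cN_XU&\doteq\big(\dv_X\nabla_XU-U,\ \ \langle\nabla_XU,\bfn_X\rangle\big),\\
\cS_X(V,P)&\doteq\Big(\dv_X\sigma_X(V,P)-a_X(V),\ \ \dv_XV,\ \ \big(\sigma_X(V,P)+K_X(V)\big)\bfn_X\Big).
\end{align*}
Up to a positive factor in the boundary component, these are the operators $\cN$ and $\cS$ of the domain $X(\Omega_0)$, written in the variable $\xi\in\Omega_0$. They act between spaces that do not depend on $X$.

\begin{lemma}\label{l:lip}
There is $r\in(0,r_0]$ such that, for every $X$ in the ball $\cB\doteq\{X;~\|X-\id\|_{2,\alpha}\le r\}$, the equations
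\begin{equation}\label{lag}
\cN_XU=(-w_0/J_X,\,0),\qquad\cS_X(V,P)=(0,\,g(U),\,0)
\end{equation}
have a unique solution $(U,V,P)\in\C^{2,\alpha}\times\C^{2,\alpha}\times\C^{1,\alpha}$, which is a bounded Lipschitz function of $X\in\cB$. On $X(\Omega_0)$, the function $u=U\circ X^{-1}$ solves \eqref{M} with $w=(w_0/J_X)\circ X^{-1}$, and $\bfv=V\circ X^{-1}$ is a normalized solution of \eqref{E}.
\end{lemma}

\noindent{\bf Proof.} {\bf 1.} Since $\C^{1,\alpha}$ is a Banach algebra, $A_X$, $J_X$ and $1/J_X$ are Lipschitz functions of $X\in\cB$ with values in $\C^{1,\alpha}$, if $r$ is small. The coefficients of $\cN_X$ and $\cS_X$ are polynomials in $A_X$, $J_X$, $\bfn$ and $\nabla A_X$. The derivative $\nabla A_X$ occurs only in the first components, which are measured in $\C^{0,\alpha}$. Hence $\cN_X$ and $\cS_X$ are Lipschitz in $X$, in operator norm.

At $X=\id$ both operators are invertible, by (F3) and Lemma~\ref{l:iso}. For small $r$, the Neumann series shows that they are invertible on all of $\cB$, with uniformly bounded inverses. The identity $\cS_X^{-1}-\cS_Y^{-1}=\cS_X^{-1}(\cS_Y-\cS_X)\cS_Y^{-1}$ and its analogue for $\cN_X$ show that the inverses are Lipschitz in $X$. Finally,
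$$g(U)-g(\tilde U)=(U-\tilde U)\int_0^1g'\big(\tilde U+s(U-\tilde U)\big)\dd s,$$
and the integral is bounded in $\C^2$ when $U$ and $\tilde U$ are. So $U\mapsto g(U)\in\C^{1,\alpha}$ is Lipschitz on bounded subsets of $\C^{2,\alpha}$. Composing these maps proves the first assertion.

\step{2} On $X(\Omega_0)$, the equations \eqref{lag} become $\cN u=(-w,0)$ and $\cS(\bfv,P\circ X^{-1})=(0,g(u),0)$. The first is the Euler--Lagrange equation of the strictly convex problem \eqref{M}. To the second we apply Lemma~\ref{l:min}. \qed

\medskip
We denote by $\cV(X)\doteq V$ the velocity given by Lemma~\ref{l:lip}. This lemma is all that is needed for existence. For uniqueness, note that the definition of a solution does not bound $\|\bfv(t,\cdot)\|_{2,\alpha}$ uniformly in $t$. We therefore need to compare $\cV(X)$ with the velocity belonging to a map that is controlled only in $W^{1,\infty}$.

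\begin{lemma}\label{l:stab}
There are $\varepsilon,C>0$ with the following property. Let $X\in\cB$, and let $Y$ be bi-Lipschitz with $\|Y-\id\|_{W^{1,\infty}(\Omega_0)}\le\varepsilon$. On $Y(\Omega_0)$, let $\tilde u$ solve \eqref{M} with the density $(w_0/J_Y)\circ Y^{-1}$, and let $\tilde\bfv$ be a normalized solution of \eqref{E} with $\dv\tilde\bfv=g(\tilde u)$. Then
$$\|\tilde\bfv\circ Y-\cV(X)\|_{W^{1,2}(\Omega_0)}\le C\|\nabla Y-\nabla X\|_{L^2(\Omega_0)}.$$
\end{lemma}

\noindent{\bf Proof.} {\bf 1.} Write $\delta\doteq\|\nabla Y-\nabla X\|_{L^2}$ and $\|\cdot\|\doteq\|\cdot\|_{W^{1,2}}$. All integrals are over $\Omega_0$. For small $\varepsilon$, the functions $A_X$, $A_Y$, $J_X^{\pm1}$, $J_Y^{\pm1}$ and $\nabla Y$ are uniformly bounded, and
$$\|A_Y-A_X\|_{L^2}+\|J_Y-J_X\|_{L^2}\le C\delta.$$
By Lemmas \ref{l:min} and \ref{l:lip}, the solution of \eqref{lag} satisfies, for all test functions $\phi,\psi\in W^{1,2}$,
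\begin{gather}
\int\big(\langle\nabla_XU,\nabla_X\phi\rangle+U\phi\big)J_X=\int w_0\phi,\label{w1}\\
\dv_XV=g(U),\qquad a_X(V)=0,\qquad K_X(V)=0,\label{w2}\\
\int\langle\sigma_X(V,P):\nabla_X\psi\rangle J_X=0.\label{w3}
\end{gather}
The functions $U,\nabla U,V,\nabla V,P$ are bounded uniformly for $X\in\cB$. Hence, if we replace the subscript $X$ by $Y$, these identities still hold up to errors at most $C\delta\|\phi\|$ in \eqref{w1}, $C\delta$ in \eqref{w2} (in $L^2$ for the divergence), and $C\delta\|\psi\|$ in \eqref{w3}.

On the other hand, $\tilde U\doteq\tilde u\circ Y$ and $\tilde V\doteq\tilde\bfv\circ Y$ satisfy \eqref{w1} and \eqref{w2} exactly, with subscript $Y$. By minimality, $\int\langle\sym\nabla_Y\tilde V:\nabla_Y\psi\rangle J_Y=0$ whenever $\dv_Y\psi=0$.

\step{2} Subtract the two versions of \eqref{w1} and take $\phi=\tilde U-U$. This gives $\|\tilde U-U\|\le C\delta$. Since $g$ is Lipschitz, subtracting the remaining identities shows that $W\doteq\tilde V-V$ satisfies
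\begin{gather}
\|\dv_YW\|_{L^2}+|a_Y(W)|+|K_Y(W)|\le C\delta,\label{W1}\\
\Big|\int\langle\sym\nabla_YW:\nabla_Y\psi\rangle J_Y\Big|\le C\delta\|\psi\|\qquad\text{whenever }\dv_Y\psi=0.\label{W2}
\end{gather}

\step{3} Extend $(\dv_YW)\circ Y^{-1}$ by zero to a fixed ball containing $Y(\Omega_0)$, and let $z\in W^{2,2}$ solve Poisson's equation there with this right hand side, as in (F1). The field $\chi\doteq(\nabla z)\circ Y$ satisfies $\dv_Y\chi=\dv_YW$ and $\|\chi\|\le C\delta$. We may thus take $\psi=W-\chi$ in \eqref{W2}. Together with \eqref{W1}, this gives
$$\|\sym\nabla_Y\psi\|_{L^2}^2\le C\delta\|\psi\|,\qquad|a_Y(\psi)|+|K_Y(\psi)|\le C\delta.$$
Korn's inequality (F4) on $\Omega_0$ remains true with $\nabla_Y,a_Y,K_Y$ in place of $\nabla,a,K$, because the error is at most $C\varepsilon\|\psi\|$ and can be absorbed. Hence $\|\psi\|^2\le C\delta\|\psi\|+C\delta^2$, and $\|W\|\le\|\psi\|+\|\chi\|\le C\delta$. \qed

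\section{Local existence of solutions}\label{s:ex}

\begin{theorem}\label{t:ex}
Let $\Omega_0\subset\R^d$ be a $\C^{2,\alpha}$ domain, let $w_0\in\C^{0,\alpha}(\Omega_0)$ be nonnegative, and let $g$ satisfy \eqref{g}. Then there is $T>0$ such that the problem {\rm(M-E-H-G)} has a normalized solution on $[0,T]$.
\end{theorem}

\noindent{\bf Proof.} {\bf 1.} By Lemma~\ref{l:lip}, $\cV:\cB\to\C^{2,\alpha}(\Omega_0,\R^d)$ is bounded and Lipschitz. Picard's theorem provides $T>0$ and a $\C^1$ curve $[0,T]\ni t\mapsto X^t\in\cB$ with
\begin{equation}\label{ode}
\frac{\mathrm d}{\mathrm dt}X^t=\cV(X^t),\qquad X^0=\id.
\end{equation}
Define
$$\Omega(t)\doteq X^t(\Omega_0),\qquad\bfv(t,X^t(\xi))\doteq\cV(X^t)(\xi),\qquad w(t,X^t(\xi))\doteq\frac{w_0(\xi)}{J_{X^t}(\xi)}.$$

\step{2} By Lemma~\ref{l:diffeo}, each $\Omega(t)$ is a $\C^{2,\alpha}$ domain diffeomorphic to $\Omega_0$, and $\bfv(t,\cdot)\in\C^{2,\alpha}$. The curves $t\mapsto X^t$ and $t\mapsto\cV(X^t)$ are Lipschitz in $\C^{2,\alpha}$. Hence the sets $\Omega(t)$ and their boundaries are Lipschitz in $t$. Moreover, on $[0,T]\times\Omega_0$ the function $\cV(X^t)(\xi)$ is Lipschitz, and $w_0(\xi)/J_{X^t}(\xi)$ is nonnegative and $\C^{0,\alpha}$. Since
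$$|X^t(\xi)-X^s(\xi')|\ge\tfrac12|\xi-\xi'|-C|t-s|,$$
the map $(t,\xi)\mapsto(t,X^t(\xi))$ has a Lipschitz inverse. Thus $\bfv$ is Lipschitz on $\D$ and $w\in\C^{0,\alpha}(\D)$.

Now \eqref{G} follows from \eqref{ode}, and \eqref{H} from Lemma~\ref{l:transport}. Finally, \eqref{M}, \eqref{E} and the normalization follow from Lemma~\ref{l:lip}. \qed

\section{Uniqueness of normalized solutions}\label{s:un}

\begin{theorem}\label{t:un}
Under the assumptions of Theorem~\ref{t:ex}, two normalized solutions defined on the same interval $[0,T]$ coincide.
\end{theorem}

\noindent{\bf Proof.} {\bf 1.} Let $Y^t$ be the flow of any normalized solution, with velocity $\tilde\bfv$, and let $X^t$ solve \eqref{ode}. By Lemma~\ref{l:transport}, $Y^t$ satisfies the assumptions of Lemma~\ref{l:stab} for all small $t$. Therefore
$$\|Y^t-X^t\|_{W^{1,2}}\le\int_0^t\|\tilde\bfv(s,\cdot)\circ Y^s-\cV(X^s)\|_{W^{1,2}}\dd s\le C\int_0^t\|Y^s-X^s\|_{W^{1,2}}\dd s.$$
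By Gronwall's lemma, $Y^t=X^t$ for all small $t$. So the flows of any two normalized solutions agree on some initial interval.

\step{2} Let $[0,t_0]$ be the largest interval on which the two flows agree; it is closed by continuity. By \eqref{G} and \eqref{mass}, the domains and the densities also agree on $[0,t_0]$. Suppose that $t_0<T$. By the definition of a solution, $\Omega(t_0)$ and $w(t_0,\cdot)$ are admissible initial data. The restrictions of both solutions to $[t_0,T]$ are normalized solutions with these data, because \eqref{G} and \eqref{mass} carry over to the maps $Y^t\circ(Y^{t_0})^{-1}$. By step 1 the flows agree beyond $t_0$, a contradiction. Hence $t_0=T$, and differentiating the flows in time shows that the velocities agree as well. \qed

\begin{remark}
It follows that any two solutions with the same initial data differ by a time-dependent rigid motion. Given a solution, let $\bar x(t)$, $\bar\bfv(t)$ and $Q(t)$ be the averages over $\Omega(t)$ of $x$, $\bfv$ and $\skw\nabla\bfv$. These are continuous in $t$. Indeed, as $s\to t$ we have $|\Omega(s)|\to|\Omega(t)|$ by Lemma~\ref{l:transport}(i), while on compact subsets of $\Omega(t)$ the fields $\bfv(s,\cdot)$ converge uniformly and their bounded gradients converge weakly. Define $R(t)\in SO(d)$ and $c(t)\in\R^d$ by
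$$R'=-RQ,\quad R(0)=I,\qquad\qquad c'=-R\bar\bfv-R'\bar x,\quad c(0)=0,$$
and set
$$\hat\Omega(t)=R\,\Omega(t)+c,\qquad\hat w(t,Rx+c)=w(t,x),\qquad\hat\bfv(t,Rx+c)=R\bfv(t,x)+R'x+c'.$$
The flow of $\hat\bfv$ is $RX^t+c$, and $\nabla\hat\bfv=R(\nabla\bfv-Q)R^T$. So the new triple has all the properties of a normalized solution, except that $\hat\bfv$ is only known to be continuous in $t$. This is enough for Lemma~\ref{l:transport}, and hence for the proof of Theorem~\ref{t:un}.
\end{remark}

\end{document}
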